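\documentclass[a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\addtokomafont{disposition}{\rmfamily}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\oi}[1]{\Rightarrow_{\mathrm{OI}}^{#1}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{Linear Context-Free Tree Languages and Inverse Homomorphisms: A Short Proof of Non-Closure}
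\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osterholzer, Dietze, and Herrmann showed that the preimage of a linear context-free tree language under a linear tree homomorphism need not be context-free. We give a short proof of their theorem. A grammar for the preimage would have to cut a certain tree into two parts, either of which it could then exchange for a tree made of boundedly many pieces. A count shows that one of the two exchanges leads out of the preimage. The argument applies to an arbitrary grammar as it stands, and needs neither normal forms nor pumping.
\end{abstract}

\section{Introduction}

In a context-free tree grammar (cftg) \cite{Rounds1970}, nonterminals take trees as arguments, and a production may copy or delete these arguments. If no production copies, the grammar is called \emph{linear}.

Context-free word languages are preserved by inverse homomorphisms. Arnold and Dauchet \cite{Arnold1978} discovered that this fails for trees, even if the homomorphism is linear. Their grammar copies, however, and the case of linear grammars was settled only much later, by Osterholzer, Dietze, and Herrmann \cite{ODH}. They exhibit a linear cftg and a linear homomorphism such that the preimage of the generated language has no cftg at all, linear or not. Their proof is the only one we know of. It takes a hypothetical grammar for the preimage through five normal forms, develops derivation trees and a pumping lemma for the last of these, and then analyzes how pumping perturbs certain Dyck words.\footnote{Our comparisons refer to the arXiv version of \cite{ODH}. That paper also proves a closure theorem for linear monadic grammars, which is a separate result and is not treated here.}

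We show that all these steps can be avoided. The idea is the following. The trees in the preimage \(L\) are combs: they consist of a spine, from which monadic trees, called chains, branch off. The chains store numbers in unary notation, each marked with a letter \(c\) or \(d\). In a tree of \(L\), a number occurs with the mark \(c\) if and only if it occurs with the mark \(d\).

Suppose that a cftg \(G\) generates a comb \(t\). At some point, \(G\) must divide the spine into an upper and a lower part. Each part is derived from one of finitely many patterns, and we are free to let that pattern derive a small tree instead. The new part then consists of a bounded number of pieces, each of which is a single node or a chain of \(t\). Now we choose \(t \in L\) such that, wherever it is divided, one part holds many numbers, in pairwise different chains, whose partners are in the other part. A bounded number of pieces cannot hold all these numbers. So one of them disappears while its partner remains, and \(G\) generates a tree outside \(L\).

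Several ingredients are due to \cite{ODH}. We use their homomorphism and a trimmed version of their grammar. The plan of examining the first division of the spine is theirs, and so is the use of a complete binary tree to make many chains ``critical'' at every division. What we add is the choice of a different number for every inner node of that binary tree, rather than one for each level, and a shrinking lemma that is proved directly for arbitrary cftg. Exchanging a subderivation for a fixed one is a familiar device for word grammars; see \cite{Gilman1996,Kanazawa2012} for arguments in a related spirit. We use no result of these two papers.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:L} defines \(L\) and states the theorem. The shrinking lemma is proved in Section~\ref{sec:shrink}. In Section~\ref{sec:comb} we construct the comb \(t\), and in Section~\ref{sec:witness} we shrink it.

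\section{Preliminaries}
\label{sec:prelim}

We write \([n]\) for \(\{1,\ldots,n\}\).

\paragraph{Trees}
For a ranked alphabet \(\Sigma\), let \(\T_\Sigma(X)\) be the set of trees over \(\Sigma\) whose leaves may also carry variables from \(X=\{x_1,x_2,\ldots\}\), and let \(\T_\Sigma\) be the set of those without variables. A superscript, as in \(\sigma^{(3)}\), indicates the rank of a symbol. Parentheses after unary symbols are omitted.

The positions of a tree \(t\) are words of positive integers, and form the set \(\pos(t)\). For \(w\in\pos(t)\), we write \(t(w)\) for the label at \(w\), \(t|_w\) for the subtree at \(w\), and \(t[s]_w\) for \(t\) with this subtree replaced by \(s\). Moreover, \(\abs{t}\) is the number of positions of \(t\), \emph{including} those of variables, \(\abs{t}_\sigma\) is the number of positions labeled \(\sigma\), and \(\var(t)\) is the set of variables in \(t\). A tree \(s\) is a \emph{prefix} of \(t\) if \(\pos(s)\subseteq\pos(t)\), and \(s(w)=t(w)\) whenever \(s(w)\notin X\).

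A \emph{substitution} \(\theta\) maps variables to trees, and \(t\theta\) arises from \(t\) by replacing each variable \(x\) by \(\theta(x)\). Substitutions are composed such that \(t(\tau\theta)=(t\tau)\theta\).

\paragraph{Context-free tree grammars}
A \emph{cftg} \(G=(N,\Sigma,\eta_0,P)\) consists of disjoint ranked alphabets \(N\) of nonterminals and \(\Sigma\) of terminals, an axiom \(\eta_0\in\T_{N\cup\Sigma}\), and a finite set \(P\) of productions \(A(x_1,\ldots,x_k)\to\rho\). Here \(A\in N\) has rank \(k\), and \(\rho\in\T_{N\cup\Sigma}(X)\) satisfies \(\var(\rho)\subseteq\{x_1,\ldots,x_k\}\). The grammar is \emph{linear} if no variable occurs twice in a right-hand side.

A derivation step \(\Rightarrow\) with the above production replaces a subtree \(A(x_1,\ldots,x_k)\tau\) by \(\rho\tau\). Derivations remain valid when they are carried out inside a larger tree, and \(\eta\der\zeta\) implies \(\eta\theta\der\zeta\theta\). The sets \(\lang(G)=\{t\in\T_\Sigma\mid\eta_0\der t\}\) are the \emph{context-free tree languages}, and they are called \emph{linear} if \(G\) can be chosen linear.

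A step is \emph{outside-in} (OI) if there is no nonterminal above the rewritten one, and \(\oi{n}\) denotes \(n\) such steps. The only result we take from the literature is the classical fact that \(\eta_0\oi{*}t\) for every \(t\in\lang(G)\) \cite{Engelfriet1977,Fischer1968}.

A derivation never changes a terminal that has only terminals above it, and it rewrites disjoint subtrees independently. This gives the following observation.

\begin{observation}
\label{obs:prefix}
Let \(s,t\in\T_\Sigma(X)\) and \(s\theta\der t\). Then \(s\) is a prefix of \(t\), and for every \(w\in\pos(s)\),
\[
(s|_w)\theta\der t|_w \qquad\text{and}\qquad s\theta\der t[(s|_w)\theta]_w\,.
\]
\end{observation}

We also need the standard decomposition of OI derivations (cf.\ \cite[Lemma~2]{Arnold1980}), and include its proof.

\begin{lemma}
\label{lem:decompose}
If \(\eta\theta\oi{n}t\) with \(t\in\T_\Sigma(X)\), then \(\eta\oi{n_1}s\) and \(s\theta\oi{n_2}t\) for some \(s\in\T_\Sigma(X)\) and \(n_1+n_2=n\).
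\end{lemma}
\begin{proof}
We use induction on \(n\) and, for fixed \(n\), on \(\abs{\eta}\). If \(\eta\) is a variable, take \(s=\eta\). If the root of \(\eta\) is a terminal, the derivation splits into derivations from the direct subtrees, and the induction hypothesis applies to each of them. If the root is a nonterminal, the first step must rewrite it. That step has the form \(\eta\theta\oi{}\eta'\theta\) with \(\eta\oi{}\eta'\), and the induction hypothesis applies to \(\eta'\theta\oi{n-1}t\).
\end{proof}

\paragraph{Tree homomorphisms}
A \emph{tree homomorphism} \(h\colon\T_\Sigma\to\T_\Delta\) is given by a tree \(h(f)\) over \(\Delta\) and \(x_1,\ldots,x_k\) for each \(f\in\Sigma\) of rank \(k\). It maps \(f(t_1,\ldots,t_k)\) to the result of substituting \(h(t_i)\) for each \(x_i\) in \(h(f)\). It is \emph{linear} if no variable occurs twice in any \(h(f)\).

\section{\boldmath The tree language \(L\)}
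\label{sec:L}

Let \(\Gamma=\{a^{(1)},c^{(1)},d^{(1)}\}\), and from now on let
\[
\Delta=\Gamma\cup\{\delta_1^{(2)},\delta_2^{(2)},\#^{(0)}\}
\qquad\text{and}\qquad
\Sigma=\Gamma\cup\{\sigma^{(3)},\#^{(0)}\}\,.
\]
A \emph{chain} is a tree in \(\T_{\Gamma\cup\{\#\}}\). By a \emph{chain of \(t\)} we mean any subtree of \(t\) that is a chain, maximal or not.

\subsection{\boldmath The grammar \(G_0\)}

The linear cftg \(G_0\) over \(\Delta\) has one nonterminal \(A^{(3)}\), the axiom \(\delta_1(\#,A(\#,\#,\delta_2(\#,\#)))\), and the productions
\begin{align}
A(x_1,x_2,x_3)&\to A(ax_1,ax_2,x_3)\,, \label{p:grow}\\
A(x_1,x_2,x_3)&\to A\bigl(cx_1,\#,A(\#,dx_2,x_3)\bigr)\,, \label{p:split}\\
A(x_1,x_2,x_3)&\to \delta_2\bigl(x_1,\delta_1(x_2,x_3)\bigr)\,. \label{p:stop}
\end{align}
Thus \eqref{p:grow} writes the same number on two chains, and \eqref{p:split} marks the two copies and hands them to different nonterminals.

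\subsection{\boldmath The homomorphism \(h\) and its preimage}

Let \(h\colon\T_\Sigma\to\T_\Delta\) be the linear tree homomorphism with
\[
h(\sigma)=\delta_1(x_1,\delta_2(x_2,x_3))
\]
that leaves all other symbols unchanged, and put \(L=h^{-1}(\lang(G_0))\).

The \emph{weight} of a node labeled \(c\) or \(d\) is the length of the maximal run of \(a\)'s directly below it. For \(\gamma\in\{c,d\}\), let \(W_\gamma(t)\) be the set of weights of the \(\gamma\)-nodes of \(t\). For instance, \(W_c(ca^2ca^5\#)=\{2,5\}\).

\begin{proposition}
\label{prop:weights}
If \(t\in L\), then \(W_c(t)=W_d(t)\).
\end{proposition}
\begin{proof}
We claim that in every sentential form \(\eta\) of \(G_0\), all symbols from \(\Gamma\) lie in chains, the first two arguments of each \(A\) are chains that begin with equally many \(a\)'s, and \(W_c(\eta)=W_d(\eta)\). This holds for the axiom, and each production evidently preserves the first two properties. As for the third, no step deletes a chain or changes the weight of an existing node. Only \eqref{p:split} creates a \(c\)-node or a \(d\)-node. It creates one of each, and these have the same weight by the second property. This proves the claim. Finally, \(W_\gamma(t)=W_\gamma(h(t))\) for both letters \(\gamma\).
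\end{proof}

The rest of the paper proves the following result.

\begin{theorem}
\label{thm:main}
No cftg generates \(L\). In particular, the linear context-free tree languages are not closed under inverse linear tree homomorphisms.
\end{theorem}

\section{\boldmath A shrinking lemma for \(G\)}
\label{sec:shrink}

Let \(G=(N,\Sigma,\eta_0,P)\) be any cftg over \(\Sigma\); it may both copy and delete. Let \(R\) be the finite set of all subtrees of the axiom, of the right-hand sides, and of the trees \(f(x_1,\ldots,x_k)\) with \(f\in N\cup\Sigma\) of rank \(k\).

There are only finitely many pairs \((\rho,\var(s))\) with \(\rho\in R\) and \(\rho\der s\in\T_\Sigma(X)\), because \(\var(s)\subseteq\var(\rho)\). Choose one representative \(s\) for each pair.
\begin{quote}
\em For the remainder of the paper, fix \(G\), and let \(K\) be the largest size of a representative.
\end{quote}
A tree is \emph{assembled from} a set \(U\subseteq\T_\Sigma\) if it is of the form \(\bar s\mu\), where \(\bar s\in\T_\Sigma(X)\), \(\abs{\bar s}\le K\), and \(\mu(x)\in U\) for all \(x\in\var(\bar s)\).

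\begin{lemma}
\label{lem:exchange}
Let \(\rho\in R\), \(s\in\T_\Sigma(X)\), and \(t\in\T_\Sigma\) with \(\rho\der s\) and \(s\theta\der t\). For each \(x\in\var(s)\), select a position \(w_x\) of \(s\) labeled \(x\). Then \(\rho\theta\) derives a tree that is assembled from the trees \(t|_{w_x}\) and has each of them as a subtree.
\end{lemma}
\begin{proof}
Let \(\bar s\) be the representative for \((\rho,\var(s))\), and put \(\mu(x)=t|_{w_x}\). By Observation~\ref{obs:prefix}, \(\theta(x)\der\mu(x)\) for each \(x\) in \(\var(s)=\var(\bar s)\). Hence \(\rho\theta\der\bar s\theta\der\bar s\mu\).
\end{proof}

For \(m\ge1\), an \emph{\(m\)-comb} is a tree in \(\T_\Sigma\) in which \(\sigma\) occurs exactly at the \(m+1\) positions \(\varepsilon,3,33,\ldots,3^m\). Here \(3^j\) is the word of \(j\) threes. The shrinking lemma states that a comb can be cut such that either part may be shrunk while the other is kept.

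\begin{lemma}
\label{lem:shrink}
Let \(t\in\lang(G)\) be an \(m\)-comb, and let \(C\) be the set of its chains. There is a position \(w=3^j\) with \(j\in[m]\) such that \(\lang(G)\) contains both
\begin{enumerate}[\itshape (i)]
\item a tree that is assembled from \(C\cup\{t|_w\}\) and has \(t|_w\) as a subtree, and
\item a tree \(t[t'']_w\), where \(t''\) is assembled from \(C\).
\end{enumerate}
\end{lemma}
\begin{proof}
We look for an element of \(R\) that produces all the \(\sigma\)'s of \(t\) in as few steps as possible. Call \((\rho,\theta,s,n)\) a \emph{cover} if \(\rho\in R\), \(s\in\T_\Sigma(X)\), and
\[
\eta_0\der\rho\theta\,,\qquad \rho\oi{n}s\,,\qquad s\theta\der t\,,\qquad \abs{s}_\sigma=m+1\,.
\]
There is a cover with \(\rho=\eta_0\) and \(s=t\). Choose a cover in which \(n\) is minimal.

As \(s\) contains \(\sigma\), the tree \(\rho\) is not a variable. So \(\rho=f(\rho_1,\ldots,\rho_k)=\phi\tau\), where \(\phi=f(x_1,\ldots,x_k)\in R\) and \(\tau(x_i)=\rho_i\in R\). By Lemma~\ref{lem:decompose}, there is an \(r\in\T_\Sigma(X)\) with \(\phi\oi{n_1}r\) and \(r\tau\oi{n_2}s\), where \(n_1+n_2=n\). Altogether,
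\begin{equation}
\label{eq:derivation}
\eta_0\der\phi\tau\theta\der r\tau\theta\der s\theta\der t\,.
\end{equation}
By Observation~\ref{obs:prefix}, \(r\) is a prefix of \(s\), and both are prefixes of \(t\).

Let \(j=\abs{r}_\sigma\). We claim that \(j\in[m]\). If \(f\) is a terminal, then \(r=\phi\) and \(f=t(\varepsilon)=\sigma\), so \(j=1\). If \(f\) is a nonterminal, then \(n_1\ge1\) and \(\phi\oi{}\rho'\oi{n_1-1}r\) for a right-hand side \(\rho'\). We exclude the two extreme values of \(j\) by means of \eqref{eq:derivation}.
\begin{itemize}
\item[--] If \(j=m+1\), then \((\rho',\tau\theta,r,n_1-1)\) is a cover.
\item[--] If \(j=0\), then \(r\) is a variable \(x_i\), since the root of \(t\) is \(\sigma\). Hence \(r\tau=\rho_i\), and \((\rho_i,\theta,s,n_2)\) is a cover.
\end{itemize}
Both contradict the minimality of \(n\), and the claim follows.

Let \(w=3^j\). The \(\sigma\)'s of the prefix \(r\) are at \(\varepsilon,3,\ldots,3^{j-1}\), so \(w\in\pos(r)\). Since \(t(w)=\sigma\), the label \(r(w)\) must be a variable, say \(x_i\).

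\emph{(i)} Apply Lemma~\ref{lem:exchange} to \(\phi\der r\) and \(r(\tau\theta)\der t\), selecting the position \(w\) for \(x_i\). Every other leaf of \(r\) is neither above nor below \(w\), so the subtree of \(t\) at that leaf is a chain. Thus \(\phi\tau\theta\) derives a tree as required, and by \eqref{eq:derivation} so does \(\eta_0\).

\emph{(ii)} Apply Observation~\ref{obs:prefix} at \(w\) to the three derivations \(r\tau\der s\), \(s\theta\der t\), and \(r\tau\theta\der t\). This gives, respectively,
\[
\rho_i\der s|_w\,,\qquad (s|_w)\theta\der t|_w\,,\qquad r\tau\theta\der t[\rho_i\theta]_w\,.
\]
The prefix \(s\) contains all the \(\sigma\)'s of \(t\), so wherever \(s\) has a variable, the subtree of \(t\) is a chain. By Lemma~\ref{lem:exchange}, \(\rho_i\theta\) therefore derives a tree \(t''\) assembled from \(C\). Hence \(\eta_0\der r\tau\theta\der t[t'']_w\).
\end{proof}

\section{Binary trees and their combs}
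\label{sec:comb}

Let \(m=2^{2K+1}\), and let \(B\) be the complete binary tree with leaves \(\ell_1,\ldots,\ell_m\), from left to right. Each leaf has \(2K+1\) proper ancestors. Identify the inner nodes of \(B\) with pairwise distinct positive integers. For an inner node \(e\), let \(\first(e)\) and \(\last(e)\) be the indices of the leftmost and the rightmost leaf below \(e\).

For \(i\in[m]\), let
\[
u_i=ca^{e_1}\cdots ca^{e_k}\#\,,
\]
where \(e_1,\ldots,e_k\) (\(k\ge0\)) are the inner nodes \(e\) with \(\first(e)=i\), listed from the lowest to the highest. Define \(v_i\) in the same way, with \(d\) in place of \(c\) and \(\last\) in place of \(\first\). From now on, \(t\) is the \(m\)-comb
\[
t=\sigma\bigl(\#,u_1,\sigma\bigl(v_1,u_2,\ \ldots\ \sigma\bigl(v_{m-1},u_m,\sigma(v_m,\#,\#)\bigr)\ldots\bigr)\bigr)\,.
\]
For each inner node \(e\), it has exactly one \(c\)-node of weight \(e\), which lies in \(u_{\first(e)}\), and exactly one \(d\)-node of weight \(e\), which lies in \(v_{\last(e)}\).

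\begin{example}
For a binary tree with only four leaves, whose root \(1\) has the children \(2\) and \(3\), the same construction yields
\[
\sigma\bigl(\#,ca^2ca\#,\,\sigma\bigl(\#,\#,\,\sigma\bigl(da^2\#,ca^3\#,\,\sigma\bigl(\#,\#,\,\sigma(da^3da\#,\#,\#)\bigr)\bigr)\bigr)\bigr)\,.
\]
\end{example}

\begin{proposition}
\label{prop:member}
The comb \(t\) belongs to \(L\).
\end{proposition}
\begin{proof}
We let \(B\) guide a derivation in \(G_0\). Attach the \(A\) of the axiom to the root of \(B\). To an \(A\) attached to an inner node \(e\), apply production \eqref{p:grow} \(e\) times and then \eqref{p:split}:
\[
A(y,z,\zeta)\der A\bigl(ca^ey,\#,A(\#,da^ez,\zeta)\bigr)\,.
\]
Attach the upper new \(A\) to the left child of \(e\), and the lower one to the right child. So the first argument is extended by \(ca^e\) on a move to the left and reset to \(\#\) on a move to the right, and the second argument behaves symmetrically. Once all inner nodes are processed, we have
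\[
\delta_1\bigl(\#,A\bigl(u_1,v_1,\ \ldots\ A\bigl(u_m,v_m,\delta_2(\#,\#)\bigr)\ldots\bigr)\bigr)\,.
\]
Applying \eqref{p:stop} to every \(A\) gives \(h(t)\).
\end{proof}

Next we show that every cut of \(t\) separates many weights from their partners, and that on one side these weights lie in different chains.

\begin{lemma}
\label{lem:spread}
Let \(w=3^j\) with \(j\in[m]\), and put \(t_1=t[\#]_w\) and \(t_2=t|_w\). There are a set \(E\) of more than \(K\) positive integers and a letter \(\gamma\in\{c,d\}\) such that
\begin{enumerate}[\itshape (i)]
\item \(E\subseteq W_c(t_1)\setminus W_d(t_1)\) and \(E\subseteq W_d(t_2)\setminus W_c(t_2)\), and
\item \(\abs{W_\gamma(u)\cap E}\le1\) for every chain \(u\) of \(t\).
\end{enumerate}
\end{lemma}
\begin{proof}
The upper part \(t_1\) receives the \(u_i\) with \(i\le j\) and the \(v_i\) with \(i<j\), and \(t_2\) receives the others. Each proper ancestor \(e\) of \(\ell_j\) satisfies \(\first(e)\le j\le\last(e)\). Hence \emph{(i)} holds for any set of such ancestors.

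The path from the root of \(B\) to \(\ell_j\) makes \(2K+1\) moves, so more than \(K\) of them go in the same direction. If that direction is right, let \(E\) be the set of nodes from which the path moves right, and let \(\gamma=c\). Whenever \(e,e'\in E\) and \(e\) is above \(e'\), the node \(e'\) lies in the right subtree of \(e\), so \(\first(e)<\first(e')\). Thus the \(c\)-nodes with weights in \(E\) lie in pairwise different \(u_i\), which proves \emph{(ii)}. If the direction is left, argue symmetrically with \(\gamma=d\), the map \(\last\), and the \(v_i\).
\end{proof}

\section{\boldmath A witness for \(\lang(G)\ne L\)}
\label{sec:witness}

It remains to count the weights that survive shrinking.

\begin{observation}
\label{obs:count}
Let \(E\) be a set of integers and \(\gamma\in\{c,d\}\). If \(t'\) is assembled from \(U\), and \(\abs{W_\gamma(u)\cap E}\le1\) for all \(u\in U\), then \(\abs{W_\gamma(t')\cap E}\le K\).
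\end{observation}

Indeed, write \(t'=\bar s\mu\) as in the definition. Each of the at most \(K\) positions of \(\bar s\) contributes to \(t'\) either a single node or a tree from \(U\), and hence at most one element of \(W_\gamma(t')\cap E\).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \(\lang(G)=L\). Then \(t\in\lang(G)\) by Proposition~\ref{prop:member}. Take \(C\) and \(w\) from Lemma~\ref{lem:shrink}, and for this \(w\) take \(t_1\), \(t_2\), \(E\), and \(\gamma\) from Lemma~\ref{lem:spread}.

If \(\gamma=c\), let \(t'\in\lang(G)\) be the tree from Lemma~\ref{lem:shrink}\emph{(i)}. It has the subtree \(t_2\), so \(E\subseteq W_d(t')\). It is assembled from \(C\cup\{t_2\}\), and \(W_c(t_2)\cap E=\emptyset\). Hence Observation~\ref{obs:count} gives
\[
\abs{W_c(t')\cap E}\le K<\abs{E}\,.
\]

If \(\gamma=d\), let \(t'=t[t'']_w\in\lang(G)\) be the tree from Lemma~\ref{lem:shrink}\emph{(ii)}. The weights in the upper part are unchanged, so \(E\subseteq W_c(t')\) and \(W_d(t')=W_d(t_1)\cup W_d(t'')\). Since \(W_d(t_1)\cap E=\emptyset\) and \(t''\) is assembled from \(C\), Observation~\ref{obs:count} gives
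\[
\abs{W_d(t')\cap E}\le K<\abs{E}\,.
\]

In both cases \(W_c(t')\ne W_d(t')\). By Proposition~\ref{prop:weights}, \(t'\notin L\), which is a contradiction.
\end{proof}

\begin{remark}
The proof also covers the exact example of \cite{ODH}. There, \(\Gamma\) has a fourth letter \(b\), the axiom is \(\delta_1(\#,A(c\#,d\#,\delta_2(\#,\#)))\), and the right-hand sides are
\[
A(ax_1,bx_2,x_3)\,,\qquad A\bigl(ccx_1,d\#,A(c\#,ddx_2,x_3)\bigr)\,,\qquad \delta_2\bigl(cx_1,\delta_1(dx_2,x_3)\bigr)\,.
\]
Let the weight of a \(d\)-node count \(b\)'s instead of \(a\)'s. Then \(c\)-nodes and \(d\)-nodes are still created in pairs of equal weight, so Proposition~\ref{prop:weights} holds. Section~\ref{sec:shrink} does not depend on \(\Gamma\). The derivation in Proposition~\ref{prop:member} leads to the same comb, except that the \(v_i\) use \(b\) for \(a\), and that there are additional nodes of weight \(0\). As \(0\notin E\), the rest of the proof is unchanged.
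\end{remark}

\section{Conclusion}

We have reproved the non-closure theorem of \cite{ODH} in its strong form, which excludes copying and deleting grammars for the preimage as well. The proof also locates the obstacle. At a leaf \(\ell_j\) of \(B\), the grammar \(G_0\) produces \(u_j\) and \(v_j\) together, and it divides its work between \(v_j\) and \(u_{j+1}\). In the preimage, these last two chains hang from the same \(\sigma\). A grammar is therefore forced to divide between some \(u_j\) and \(v_j\), and this separates the two copies of the weight of every ancestor of \(\ell_j\).

Only Propositions~\ref{prop:weights} and~\ref{prop:member} refer to \(G_0\). So the argument shows slightly more: every context-free tree language over \(\Sigma\) that includes \(L\) contains a tree \(t'\) with \(W_c(t')\ne W_d(t')\).

\end{document}
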